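# Separating Spikes from Sines in Polynomial Time up to the Uniqueness Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a length-$M$ signal with a sparse discrete Fourier spectrum when some of its samples are arbitrarily corrupted. Known polynomial-time methods that succeed for all such signals need the *product* of the two sparsity levels to be at most of order $M$, up to a logarithmic factor. Yet for prime $M$ the signal is determined as soon as their *sum* is at most $M/2$. We close this gap. For every length $M$, and more generally for every finite abelian group, we give a deterministic polynomial-time algorithm that succeeds at all sparsity levels at which uniqueness holds, with or without prior support knowledge. In particular, for prime $M$, any $2n_x+2n_e$ samples suffice to recover $n_x$ frequencies in the presence of $n_e$ errors. The algorithm handles arbitrary complex amplitudes, given polynomially many bits per sample. Its sensitivity to noise is exponential, which at these sparsity levels is true of every method.

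## I. Introduction

The problem treated here is to compute two sparse vectors $\mathbf x,\mathbf e\in\mathbb C^M$ from

$$\mathbf z=\mathbf F\mathbf x+\mathbf e,\tag{1}$$

where $\mathbf F$ is a one- or multi-dimensional discrete Fourier transform (DFT) matrix. Nothing is assumed about the positions or values of the nonzero entries. This "spikes and sines" problem is the basic instance of the model $\mathbf z=\mathbf A\mathbf x+\mathbf B\mathbf e$ of Studer, Kuppinger, Pope, and Bölcskei [1]. It includes the following tasks.

- *Impulse noise and clipping:* A few samples of a spectrally sparse signal are overwritten, at unknown or known positions.
- *Inpainting and irregular sampling:* Only a prescribed subset of the samples is available, and $\mathbf e$ absorbs the others.
- *Narrowband interference:* The pulse train $\mathbf e$ is wanted, and $\mathbf F\mathbf x$ is a sum of interfering tones.
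- *Sparse interpolation with errors:* A polynomial with few terms is evaluated at roots of unity, and some values are wrong.

Write $n_x$ and $n_e$ for the numbers of nonzero entries of $\mathbf x$ and $\mathbf e$. The guarantees in [1] require $n_xn_e=O(M)$. This square-root bottleneck is unavoidable when $M$ is a perfect square, but not in general. For prime $M$, the pair $(\mathbf x,\mathbf e)$ is determined whenever $n_x+n_e\le M/2$ [3]. To our knowledge, no polynomial-time algorithm was known to find every such pair, even for $n_x=n_e=M^{0.51}$.

### A. Contributions

We show that, for the model (1), efficient recovery has the same worst-case threshold as uniqueness. This holds for every $M$ and in all four cases of support knowledge distinguished in [1]. The proof has three parts.

1. For prime $M=p$, we rescale the equations so that, modulo the prime $e^{2\pi\mathrm i/p}-1$, they become the parity checks of two Reed–Solomon codes. Decoding these codes repeatedly reveals both supports.
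2. For general $M$, we pass guesses and reliabilities back and forth between the two stages of a fast Fourier transform. This loses nothing in the threshold.
3. For arbitrary complex data, we round the measurement to a nearby algebraic vector that lies *exactly* in the span of the unknown active columns.

### B. Outline of the paper

Section II reviews earlier work. Section III states the uncertainty relation that determines the thresholds, and Section IV contains the recovery theorems. Section V discusses their scope, Section VI works through an example, and Section VII concludes. The main proofs are in the appendices.

### C. Notation

Let $G$ be a finite abelian group of order $M=p_1\cdots p_r$, with the primes listed with multiplicity. The matrix $\mathbf F$ is its character table, $[\mathbf F]_{t,\chi}=\chi(t)$. We omit the factor $M^{-1/2}$, which does not affect supports. The group $\mathbb Z_M$ gives the ordinary DFT, and $\mathbb Z_2^r$ gives the Walsh–Hadamard matrix.

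The supports of $\mathbf x$ and $\mathbf e$ are $\mathcal X$ and $\mathcal E$, and $\|\cdot\|_0$ counts nonzero entries. Subscripted index sets select rows and columns.

Let $m\le4M$ be the least common multiple of $4$ and the exponent of $G$. Put $\xi=e^{2\pi\mathrm i/m}$ and $K=\mathbb Q(\xi)$. Elements of $K$ are stored through their rational coordinates in the power basis. Running time always means bit operations.

## II. Review of Relevant Previous Results

### A. Uniqueness

Donoho and Stark [2] proved $\|\mathbf x\|_0\|\mathbf F\mathbf x\|_0\ge M$ for $\mathbf x\ne\mathbf0$. For a prime length $p$, Chebotarev's theorem on minors gives the much stronger relation [3]

$$\|\mathbf x\|_0+\|\mathbf F\mathbf x\|_0\ge p+1.\tag{2}$$

Meshulam [5] extended (2) to finite abelian groups by induction on subgroups. Delvaux and Van Barel [6], [7] studied the exact trade-off between the two support sizes.

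Candès, Romberg, and Tao [8, Thm. 1.1] deduced from (2) that any $2n_x$ samples determine $\mathbf x$. The decoder attached to that statement is a combinatorial search.

### B. Efficient recovery of all signals

Basis pursuit (BP) succeeds when $n_x+n_e<(\sqrt2-\frac12)\sqrt M$ [9], [10]. In [1], recovery with one known support is guaranteed for $2n_xn_e<M$. For the case where only $n_e$ is known, [1] proves uniqueness for $4n_xn_e<M$ but gives no efficient algorithm.

The closest earlier algorithms apply Prony's method to uncorrupted stretches of $\mathbf z$. In this way Dragotti and Lu [11] list all solutions with $n_xn_e<M/2$ in polynomial time. Work on sparse interpolation with errors uses runs [12] or arithmetic progressions [13] of $2n_x$ clean samples. A random set of $O((M/n_x)\log M)$ errors meets all such progressions, so these methods also stop at the bottleneck, up to a logarithm.

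### C. Random signals and designed matrices

Larger sparsity levels can be reached when supports or samples are random [8], [14], [15], or when the matrix is specially designed [16]. Lattice reduction also solves noiseless linear inverse problems under arithmetic assumptions on the coefficients [17]. In the present paper the matrix is fixed and the signal is arbitrary.

### D. Borrowed techniques

Reduction modulo $e^{2\pi\mathrm i/p}-1$ is the device behind the proofs of Chebotarev's theorem in [3], [4]. Lifting a decoder from a residue field is familiar from codes over rings [18]. Our reliabilities are those of Forney's generalized minimum distance decoding [19], and their use in stages resembles the decoding of generalized concatenated codes [20]. The rounding step adapts the decomposition of Frank and Tardos [22], which rests on [21]. The contribution here is to turn these tools into a decoder for (1) that attains the uniqueness threshold.

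## III. The Exact Uncertainty Relation

### A. The uncertainty relation

Define

$$\mathcal P_M=\Big\{\Big(\prod_{i=1}^r k_i,\ \prod_{i=1}^r(p_i+1-k_i)\Big):\ k_i\in\{1,\dots,p_i\}\Big\}$$

and

$$\theta_M(u)=\min\{v':(u',v')\in\mathcal P_M,\ u'\le u\},\qquad \theta_M(0)=\infty .$$

The next result is essentially contained in [5]–[7]. We include a proof because the algorithm follows its structure.

**Theorem 1.**

1. For every $\mathbf x\ne\mathbf0$ there is $(u,v)\in\mathcal P_M$ with $u\le\|\mathbf x\|_0$ and $v\le\|\mathbf F\mathbf x\|_0$.
2. For every $(u,v)\in\mathcal P_M$ there is $\mathbf x\neq\mathbf0$ with $\|\mathbf x\|_0\le u$ and $\|\mathbf F\mathbf x\|_0\le v$.

*Proof:* See Appendix A. ∎

### B. Tightness of the uncertainty relation

By Theorem 1, $\theta_M(u)$ is exactly the least value of $\|\mathbf F\mathbf x\|_0$ over nonzero $\mathbf x$ with $\|\mathbf x\|_0\le u$. For a prime $p$ and $1\le u\le p$, it equals $p+1-u$.

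The sum of the two products defining $\mathcal P_M$ is affine in each $k_i$, so it is minimized with every $k_i\in\{1,p_i\}$. Hence

$$\min_{\mathbf x\ne\mathbf0}\big(\|\mathbf x\|_0+\|\mathbf F\mathbf x\|_0\big)=\min_{d\mid M}\,(d+M/d).\tag{3}$$

## IV. Recovery up to the Uniqueness Limit

We describe prior knowledge by two index sets $\mathcal X_0$ and $\mathcal E_0$, possibly empty. Call $(\mathbf x,\mathbf e)$ *admissible* if $|\mathcal X\setminus\mathcal X_0|\le s_x$ and $|\mathcal E\setminus\mathcal E_0|\le s_e$. The relevant condition is

$$|\mathcal E_0|+2s_e<\theta_M\big(|\mathcal X_0|+2s_x\big).\tag{4}$$

**Theorem 2.** There is a deterministic algorithm with the following property. Its input consists of $G$, data $\mathcal X_0,\mathcal E_0,s_x,s_e$ satisfying (4), and $\mathbf z\in K^M$. It returns the unique admissible pair satisfying (1), or reports that there is none. Its running time is polynomial in $M$ and the input length.

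If (4) fails, then for some sets $\mathcal X_0,\mathcal E_0$ of the given sizes, two distinct admissible pairs produce the same $\mathbf z$.

*Proof:* See Appendices B and C. ∎

The restriction to algebraic data can be removed.

**Theorem 3.** There are an absolute constant $C$ and a deterministic algorithm with the following property. Suppose that (4) holds and that $(\mathbf x,\mathbf e)\in\mathbb C^M\times\mathbb C^M$ is admissible. The algorithm receives $G,\mathcal X_0,\mathcal E_0,s_x,s_e$, a rational $\varepsilon>0$, and $\mathbf y\in\mathbb Q(\mathrm i)^M$ with

$$\|\mathbf y-\mathbf F\mathbf x-\mathbf e\|_\infty\le\varepsilon .$$

In time polynomial in $M$ and the input length, it returns $\hat{\mathbf x}$ supported in $\mathcal X$ and $\hat{\mathbf e}$ supported in $\mathcal E$ such that

$$\max\{\|\hat{\mathbf x}-\mathbf x\|_\infty,\ \|\hat{\mathbf e}-\mathbf e\|_\infty\}\le2^{CM^4}\varepsilon .$$

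*Proof:* See Appendix D. ∎

Thus $b+O(M^4)$ correct binary places in the samples give $b$ correct places in the answer. We now specialize to the four cases of [1]. Each statement applies to both exact and approximate data.

### A. Case I: Both supports known

Take $\mathcal X_0=\mathcal X$, $\mathcal E_0=\mathcal E$, and $s_x=s_e=0$. The condition is $n_e<\theta_M(n_x)$. In this case linear algebra already suffices.

### B. Case II: One support known

The condition is $n_e<\theta_M(2n_x)$ if $\mathcal E$ is known, and $2n_e<\theta_M(n_x)$ if $\mathcal X$ is known. Taking $\mathcal E_0$ to be the set of unobserved samples gives the following consequence.

**Corollary 4.** Let $M$ be prime. From *any* $2n_x+2n_e$ samples of $\mathbf F\mathbf x$, of which at most $n_e$ are wrong, every $\mathbf x$ with at most $n_x$ nonzero entries can be recovered in polynomial time.

For $n_e=0$, this supplies an efficient decoder for [8, Thm. 1.1].

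### C. Case III: One cardinality known

Suppose that $n_e$ is known and $2n_e<\theta_M(2n_x)$. Run the algorithm with $\mathcal X_0=\mathcal E_0=\varnothing$, with $s_e=n_e$, and with every $s_x\le M$ allowed by (4). Keep the output with the sparsest $\mathbf x$.

The run with $s_x=n_x$ finds the true pair, and uniqueness for that run excludes any competitor that is at least as sparse. This solves the problem $(\mathrm P0,n_e)$ of [1] throughout its uniqueness range. The case of known $n_x$ is symmetric.

### D. Case IV: Nothing known

Suppose that

$$n_x+n_e<\tfrac12\min_{d\mid M}\,(d+M/d).\tag{5}$$

By (3), the true pair is the unique sparsest representation of $\mathbf z$, and $(s_x,s_e)=(n_x,n_e)$ satisfies (4). It therefore suffices to try all $s_x,s_e\le M$ allowed by (4) and keep the sparsest output. Splitting a minimizer in (3) into two halves shows that (5) cannot be relaxed.

For approximate data, the rounding of Appendix D is done once, before these trials. It does not use the sparsity levels.

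## V. Discussion of the Recovery Guarantees

### A. The factor of two

For prime $M$ and $n_x,n_e\ge1$, the thresholds compare as follows.

| Prior knowledge | Condition in [1] | Polynomial-time recovery here |
|---|---|---|
| $\mathcal X$ and $\mathcal E$ | $n_xn_e<M$ | $n_x+n_e\le M$ |
| $\mathcal E$ | $2n_xn_e<M$ | $2n_x+n_e\le M$ |
| $n_e$ | $4n_xn_e<M$ (uniqueness only) | $2n_x+2n_e\le M$ |
| none | $n_x+n_e<0.91\sqrt M$ (BP) | $2n_x+2n_e\le M$ |

As in [1], an unknown position costs twice as much as a known one. Here the costs add instead of multiplying.

The gain depends on the factorization of $M$. With $n_x=n_e=n$ known and the supports unknown, the largest recoverable $n$ is $255$ for the prime $M=1021$. It is $169$ for $M=2\cdot509$ and $15$ for $M=1024$. When the length is a power of two, the one-dimensional case is already covered by [11].

### B. The square-root bottleneck

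No weighting of BP can reach these thresholds. Let $G=\mathbb Z_M$, $1\le k\le M/2$, and $x_\omega=\max\{k-|\omega|,0\}$, with indices centered at zero. Then

$$[\mathbf F\mathbf x]_t=\frac{\sin^2(\pi kt/M)}{\sin^2(\pi t/M)}\ge0,\qquad\|\mathbf F\mathbf x\|_1=Mk .$$

With $T=\lceil M/k\rceil$, the entries with $|t|>T$ sum to at most $M^2/(2T)\le Mk/2$.

Let $\mathbf e$ cancel the entries with $|t|\le T$. Then $n_xn_e\le7M$ and $\|\mathbf z\|_1\le\|\mathbf e\|_1$. Hence $(\mathbf0,\mathbf z)$ has a smaller value of $\lambda\|\mathbf x\|_1+\|\mathbf e\|_1$ than the true pair, for every $\lambda>0$.

### C. Sensitivity to noise

Relation (2) is known to have no stable counterpart [24]. A direct example shows that exponential sensitivity is unavoidable.

Let $G=\mathbb Z_M$, $n=\lfloor M/4\rfloor$, $k=2n-1$, and $x_\omega=2^{-k}\binom k\omega$. Then $\|\mathbf x\|_1=1$ and $|[\mathbf F\mathbf x]_t|=|\cos(\pi t/M)|^k$. Let $\mathbf e$ cancel the entries with $|t|<n$, so that $\|\mathbf F\mathbf x+\mathbf e\|_\infty=O(2^{-M/4})$.

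Write $(\mathbf x,\mathbf e)$ as the difference of two pairs with sparsity levels at most $(n,n)$. Their spectra differ by $1$ in $\ell_1$-norm, while their measurements differ by $O(2^{-M/4})$. Every estimator therefore amplifies noise by $2^{\Omega(M)}$.

Our factor $2^{O(M^4)}$ does not match this lower bound. The results concern computational complexity, and we do not propose the algorithm for data at ordinary noise levels.

## VI. A Worked Example

We illustrate Appendix B with $p=5$ and $k=2$. Take one unit tone at $\omega=2$ and one unit spike at $t=1$. Put $\zeta=e^{2\pi\mathrm i/5}$, $\varpi=\zeta-1$, and $\gamma=1+\zeta$. The rescaled measurement is

$$\mathbf s=\varpi^2\,(1,\gamma,\gamma^2,\varpi\gamma^3,\varpi^2\gamma^4)+(0,\varpi,-2,3,-4).$$

Modulo $\varpi$, this is $(0,0,3,3,1)\in\mathbb F_5^5$, the syndrome of a single spike at $t=1$.

Subtract the multiple of the spike column that cancels the third entry, and divide by $\varpi^2$. The result reduces to $(1,2,0,1,2)$. The ratio of its first two entries identifies $\omega=2$. Both supports are now known, and a linear system gives the amplitudes.

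## VII. Conclusion

For the Fourier–identity pair, there is no gap between worst-case uniqueness and polynomial-time recovery. Three questions remain open here: the optimal precision, recovery beyond the uniqueness threshold in the form of a list, and the extension to other structured pairs of dictionaries.

## Appendix A: Proof of Theorem 1

### A. A factorization of the transform

Choose $g\in G$ of prime order $p$. Let $G'=G/\langle g\rangle$, with character table $\mathbf F'$ and coset representatives $t_h$, $h\in G'$. Put $\zeta=e^{2\pi\mathrm i/p}$ and $\mathbf F_p=[\zeta^{t\omega}]_{0\le t,\omega<p}$.

For $0\le j<p$, fix a character $\chi_j$ of $G$ with $\chi_j(g)=\zeta^j$. Every character of $G$ is uniquely of the form $\chi_j\chi'$ with $\chi'$ a character of $G'$. Define the *rows* and *columns* of $\mathbf x$ by

$$\mathbf x_j=(x_{\chi_j\chi'})_{\chi'},\qquad \mathbf c_h=\big(\chi_j(t_h)\,[\mathbf F'\mathbf x_j]_h\big)_{0\le j<p}.$$

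Substitution gives

$$[\mathbf F\mathbf x]_{t_h+lg}=[\mathbf F_p\mathbf c_h]_l,\qquad0\le l<p.\tag{6}$$

### B. Proof of part 1

We use induction on $M$, starting from $\mathcal P_1=\{(1,1)\}$. Suppose that $\mathbf x$ has $k\ge1$ nonzero rows, and let $\mathbf x_j$ be the sparsest of them. By induction, some $(u,v)\in\mathcal P_{M/p}$ satisfies $u\le\|\mathbf x_j\|_0$ and $v\le\|\mathbf F'\mathbf x_j\|_0$. Thus $\|\mathbf x\|_0\ge ku$.

At least $v$ columns are nonzero, and each has at most $k$ nonzero entries. By (2) and (6), $\|\mathbf F\mathbf x\|_0\ge(p+1-k)v$. Finally, $(ku,(p+1-k)v)\in\mathcal P_M$.

### C. Proof of part 2

The matrix $\mathbf F$ is the Kronecker product of the character tables of the Sylow subgroups, and support sizes multiply under Kronecker products. We may therefore assume $M=p^r$.

Suppose that two of the parameters, $k$ and $k'$, lie strictly between $1$ and $p$. Replace them by $(1,k+k'-1)$ if $k+k'\le p+1$, and by $(p,k+k'-p)$ otherwise. In the first case, each of the two products decreases by $(k-1)(k'-1)$ times the remaining factors. The second case follows from the symmetry $k\mapsto p+1-k$. After repeating this step, it remains to treat pairs of the form

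$$\big(p^ak,\ p^{r-1-a}(p+1-k)\big).$$

Solving $k-1$ homogeneous equations in $k$ unknowns gives a nonzero $f$ on $\mathbb Z_p$ with $\|f\|_0\le k$ and $\|\mathbf F_pf\|_0\le p+1-k$. Choose groups of characters $H_1\subset H_2$ of orders $p^a$ and $p^{a+1}$. Let $\mathbf x$ be the pullback of $f$ from $H_2/H_1$ to $H_2$, extended by zero. Then $\|\mathbf x\|_0\le p^ak$.

The transform $\mathbf F\mathbf x$ vanishes outside the annihilator $H_1^\perp$. On the $p$ cosets of $H_2^\perp$ in $H_1^\perp$, it takes the values of $p^a\mathbf F_pf$. Since $|H_2^\perp|=p^{r-1-a}$, the claim follows. ∎

## Appendix B: Prime Lengths

**Lemma 5.** Let $p\mid M$ be prime and $0\le k\le p$. Given $k$, $\mathcal X_0$, $\mathcal E_0$, and $\mathbf z\in K^p$, a polynomial-time algorithm returns $\mathbf x$ whenever $\mathbf z=\mathbf F_p\mathbf x+\mathbf e$ with $\mathbf x,\mathbf e\in K^p$ and

$$|\mathcal X_0|+2|\mathcal X\setminus\mathcal X_0|\le k,\qquad|\mathcal E_0|+2|\mathcal E\setminus\mathcal E_0|\le p-k.\tag{7}$$

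On every input, it either reports failure or returns the image of $\mathbf z$ under a $\mathbb Q$-linear map. This map may depend on the input, but its bit length is bounded by a polynomial in $M$ alone.

Expand all vectors in a basis of $K$ over $\mathbb Q(\zeta)$. The equation splits into components, each of which satisfies (7). We decode these separately, so we may assume that all entries lie in $\mathbb Q(\zeta)$.

### A. The valuation

Put $\varpi=\zeta-1$. Its minimal polynomial is Eisenstein at $p$. Consequently, $\mathbb Q(\zeta)$ has a discrete valuation $\nu$ given by

$$\nu\Big(\sum_{j=0}^{p-2}c_j\varpi^j\Big)=\min_j\big((p-1)\nu_p(c_j)+j\big),\qquad c_j\in\mathbb Q,$$

where $\nu_p$ is the $p$-adic valuation.

The ring $R=\{c:\nu(c)\ge0\}$ has maximal ideal $\varpi R$ and residue field $\mathbb F_p$. The residue $\bar c$ of $c\in R$ is $c_0\bmod p$. Valuations and residues are thus computable in polynomial time. The elements

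$$\gamma_\omega=\frac{\zeta^\omega-1}{\varpi}=1+\zeta+\dots+\zeta^{\omega-1}$$

lie in $R$ and satisfy $\bar\gamma_\omega=\omega$.

### B. Reduction to two Reed–Solomon codes

Let $\mathbf L$ be the matrix with entries $L_{n,t}=(-1)^{n-t}\binom nt$, $0\le n,t<p$. By the binomial theorem, with $0^0=1$,

$$[\mathbf L\mathbf F_p]_{n,\omega}=(\zeta^\omega-1)^n=\varpi^n\gamma_\omega^n .$$

Define $s_n=\varpi^{k-n}[\mathbf L\mathbf z]_n$ for $n<k$, and $s_n=[\mathbf L\mathbf z]_n$ for $n\ge k$. Let $\mathbf w=(\varpi^k\mathbf x,\mathbf e)$. Then $\mathbf s=\mathbf H\mathbf w$, where

$$\mathbf H=\begin{bmatrix}(\gamma_\omega^n)_{n<k}&(\varpi^{k-n}L_{n,t})_{n<k}\\[2pt](\varpi^{n-k}\gamma_\omega^n)_{n\ge k}&(L_{n,t})_{n\ge k}\end{bmatrix}.$$

All entries of $\mathbf H$ lie in $R$. Its reduction is block triangular:

$$\bar{\mathbf H}=\begin{bmatrix}\mathbf V&\mathbf0\\ *&\mathbf W\end{bmatrix},\qquad\mathbf V=(\omega^n)_{n<k},\quad\mathbf W=(\bar L_{n,t})_{n\ge k}.$$

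We identify the kernels of the two diagonal blocks.

- Since $\sum_{\omega\in\mathbb F_p}\omega^j=0$ for $0\le j\le p-2$, a dimension count shows that $\ker\mathbf V$ consists of the polynomial functions of degree less than $p-k$. This is a Reed–Solomon code of minimum distance $k+1$.
- The inverse of $\mathbf L$ has entries $\binom tn$. Hence $\ker\mathbf W$ is spanned by the functions $t\mapsto\binom tn$ with $n<k$. This is the Reed–Solomon code of polynomials of degree less than $k$, of minimum distance $p-k+1$.

A Reed–Solomon code of distance $d$ can be decoded in polynomial time from $a$ erasures and $b$ errors whenever $a+2b<d$ [23]. Equivalently, such an error vector can be computed from its syndrome. The cases in which the code is zero or the whole space are trivial.

Let $\mathcal S$ be the support of $\mathbf w$. By (7), we can recover any vector over $\mathbb F_p$ supported in $\mathcal S$ from its image under $\bar{\mathbf H}$. To do so, we decode the first block with erasure set $\mathcal X_0$, subtract its contribution, and decode the second block with erasure set $\mathcal E_0$. This procedure does not require knowledge of $\mathcal S$.

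In particular, $\bar{\mathbf H}_{\mathcal S}$ has full column rank, and therefore so does $\mathbf H_{\mathcal S}$.

### C. Finding the support

We maintain a set $\mathcal T\subseteq\mathcal S$, initially empty. Choose a set $\mathcal I$ of $|\mathcal T|$ rows for which $\bar{\mathbf H}_{\mathcal I,\mathcal T}$ is invertible. Compute the vector $\tilde{\mathbf w}$ supported in $\mathcal T$ with $[\mathbf H\tilde{\mathbf w}]_{\mathcal I}=\mathbf s_{\mathcal I}$, and put

$$\mathbf s'=\mathbf s-\mathbf H\tilde{\mathbf w}=\mathbf H(\mathbf w-\tilde{\mathbf w}).$$

If $\mathbf s'=\mathbf0$, then $\tilde{\mathbf w}=\mathbf w$, and we return $\varpi^{-k}$ times its first block.

Otherwise, let $j$ be the least valuation of an entry of $\mathbf w-\tilde{\mathbf w}$. The vector $\mathbf w'=\varpi^{-j}(\mathbf w-\tilde{\mathbf w})$ has a nonzero reduction supported in $\mathcal S$, so $\bar{\mathbf H}\bar{\mathbf w}'\ne\mathbf0$. It follows that $j=\min_n\nu(s'_n)$. We can therefore compute $j$, then $\bar{\mathbf H}\bar{\mathbf w}'=\overline{\varpi^{-j}\mathbf s'}$, and then $\bar{\mathbf w}'$.

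The vector $\bar{\mathbf H}\bar{\mathbf w}'$ vanishes on $\mathcal I$, and $\bar{\mathbf H}_{\mathcal I,\mathcal T}$ is invertible. Hence $\bar{\mathbf w}'$ is not supported in $\mathcal T$. We add its support to $\mathcal T$ and repeat. The set $\mathcal T$ grows strictly and stays inside $\mathcal S$, so it is enlarged at most $2p$ times.

On an arbitrary input, we report failure if a step cannot be carried out or yields no new index. Each round computes $\tilde{\mathbf w}$ afresh from $\mathbf s$ by inverting a submatrix of $\mathbf H$. The entries of $\mathbf H$ have bit length polynomial in $p$. This proves both the time bound and the last assertion of the lemma. ∎

## Appendix C: Proof of Theorem 2

### A. Soft words

A *guess* for an object $c$ is a candidate $\tilde c$ together with a *doubt* $\sigma\in[0,1]$. Its *cost* is $\sigma$ if $\tilde c=c$, and $2-\sigma$ otherwise.

A *soft word* $\mathsf a$ consists of a guess for each coordinate of a vector. Let $d(\mathsf a,\mathbf c)$ be its total cost when the vector is $\mathbf c$. At a coordinate where two vectors differ, their two costs add up to at least $2$. Hence

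$$d(\mathsf a,\mathbf c)+d(\mathsf a,\mathbf c')\ge2\|\mathbf c-\mathbf c'\|_0.\tag{8}$$

Call a pair of positive rationals $(\alpha,\beta)$ *safe* for $G$ if no $(u,v)\in\mathcal P_M$ has $u<\alpha$ and $v<\beta$. Given soft words $\mathsf a,\mathsf b$, a *solution* is a vector $\mathbf x\in K^M$ with

$$d(\mathsf a,\mathbf x)<\alpha,\qquad d(\mathsf b,\mathbf F\mathbf x)<\beta.\tag{9}$$

For a safe pair, (8) and Theorem 1 show that there is at most one solution. A *decoder* returns the solution if it exists and reports failure otherwise. Since (9) can be checked, it is enough to produce candidates that include the solution. We keep the field $K$ fixed when passing to quotients of $G$.

**Lemma 6.** Let $(\alpha,\beta)$ be safe, and suppose that $d(\mathsf a,\mathbf c)<\alpha$. Run a decoder on $(\mathsf a,\mathsf b)$. If it returns $\tilde{\mathbf c}$, assign this vector the doubt $\sigma=d(\mathsf b,\mathbf F\tilde{\mathbf c})/\beta$. If it fails, use $\mathbf0$ with doubt $1$. The resulting guess for $\mathbf c$ has cost at most $d(\mathsf b,\mathbf F\mathbf c)/\beta$.

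Symmetrically, if $d(\mathsf b,\mathbf F\mathbf c)<\beta$ and we assign the doubt $d(\mathsf a,\tilde{\mathbf c})/\alpha$, then the cost is at most $d(\mathsf a,\mathbf c)/\alpha$.

*Proof:* If the decoder fails, then $d(\mathsf b,\mathbf F\mathbf c)\ge\beta$ and the cost is $1$. If it returns $\mathbf c$, the bound holds with equality.

If it returns $\tilde{\mathbf c}\ne\mathbf c$, then (8) gives $\|\mathbf c-\tilde{\mathbf c}\|_0<\alpha$. Safety then implies $\|\mathbf F(\mathbf c-\tilde{\mathbf c})\|_0\ge\beta$. Applying (8) to $\mathsf b$ gives $d(\mathsf b,\mathbf F\mathbf c)+\sigma\beta\ge2\beta$, which is the claim. The second statement is proved in the same way. ∎

### B. A decoder for prime order

For $1\le k\le p$, the pair $(k+1,p+1-k)$ is safe for $\mathbb Z_p$. We construct a decoder for it.

In a soft word, erase the coordinates whose doubt exceeds a threshold $\tau$. Count $1$ for each erasure and $2$ for each wrong candidate that is not erased. For $\tau$ uniform in $[0,1]$, the expected count equals the total cost. Thus, if the cost is less than an integer $a$, some threshold gives a count of at most $a-1$. There are at most $p+1$ different erasure sets.

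Let $\mathbf a,\mathbf b$ be the candidate vectors in $\mathsf a,\mathsf b$. If $\mathbf x$ is the solution, then

$$\mathbf b-\mathbf F_p\mathbf a=\mathbf F_p(\mathbf x-\mathbf a)+(\mathbf b-\mathbf F_p\mathbf x).$$

For some pair of erasure sets $\mathcal X_0,\mathcal E_0$, the two sparse vectors on the right satisfy (7). Applying Lemma 5 to all pairs of erasure sets therefore finds $\mathbf x-\mathbf a$.

### C. A decoder for every group and every safe pair

For the trivial group, safety means $\alpha\le1$ or $\beta\le1$. A wrong candidate costs at least $1$, so the solution is one of the two given candidates.

For a nontrivial group, use the factorization (6). Split $\mathsf a$ into rows $\mathsf a_j$, and split $\mathsf b$ into soft words $\mathsf b_h$ on the cosets. Suppose that a solution $\mathbf x$ exists, with rows $\mathbf x_j$ and columns $\mathbf c_h$. Then

$$\sum_jd(\mathsf a_j,\mathbf x_j)<\alpha,\qquad\sum_hd(\mathsf b_h,\mathbf F_p\mathbf c_h)<\beta.\tag{10}$$

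The algorithm keeps a guess $(\tilde{\mathbf x}_j,\rho_j)$ for each entire row. Let $\Gamma$ be the total cost of these $p$ guesses. Initially $\tilde{\mathbf x}_j=\mathbf0$ and $\rho_j=1$, so $\Gamma=p$.

We perform rounds $k=p,p-1,\dots,1$ and show that round $k$ turns $\Gamma<k+1$ into $\Gamma<k$. Put $\ell=p+1-k$.

*Column step.* For each $h$, form the soft word with candidates $\chi_j(t_h)[\mathbf F'\tilde{\mathbf x}_j]_h$ and doubts $\rho_j$. A correct row gives a correct coordinate, and $\rho_j\le2-\rho_j$. So the cost of this soft word for $\mathbf c_h$ is at most $\Gamma<k+1$.

Run the decoder for $\mathbb Z_p$ on this soft word and $\mathsf b_h$, with the pair $(k+1,\ell)$. Lemma 6 gives a guess $(\tilde{\mathbf c}_h,\sigma_h)$ of cost at most $d(\mathsf b_h,\mathbf F_p\mathbf c_h)/\ell$. By (10), these column guesses have total cost less than $\beta/\ell$.

*Row step.* For each $j$, form the soft word with candidates $[\tilde{\mathbf c}_h]_j/\chi_j(t_h)$ and doubts $\sigma_h$. By the same reasoning, its cost for $\mathbf F'\mathbf x_j$ is less than $\beta/\ell$.

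The pair $(\alpha/k,\beta/\ell)$ is safe for $G'$, because $(u,v)\in\mathcal P_{M/p}$ implies $(ku,\ell v)\in\mathcal P_M$. Run the decoder for $G'$ on $\mathsf a_j$ and this soft word, with that pair. The second part of Lemma 6 gives a new guess for $\mathbf x_j$, of cost at most $k\,d(\mathsf a_j,\mathbf x_j)/\alpha$. By (10), the new total cost satisfies $\Gamma<k$.

After the last round, $\Gamma<1$. Every row is then correct, since a wrong guess costs at least $1$. The algorithm checks (9) and returns the result or reports failure.

### D. Running time

A call for $G$ makes $p^2$ calls for $G'$ and $M$ calls to the prime-order decoder. If $N(M)$ counts all prime-order calls, then $N(1)=0$ and

$$N(M)\le p^2N(M/p)+M .$$

By induction, $N(M)\le M^2-M$. The recursion tree has $O(M^2)$ nodes. Quotient groups and characters are handled by tables of polynomial size.

Every candidate, correct or not, arises from earlier ones through a $\mathbb Q$-linear map of bit length polynomial in $M$. This follows from Lemma 5 and (6). Each such step multiplies a common denominator of all candidates, and a bound on their numerators, by at most $2^{\operatorname{poly}(M)}$. There are polynomially many steps, so all candidates have polynomial length.

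The doubts and thresholds also have polynomial length. In each round, the new doubts are sums of terms $\sigma$ or $2-\sigma$ from the input of the current call, divided by $\ell$ or by $\alpha/k$. Their lengths therefore do not accumulate from round to round, and the recursion has depth at most $\log_2M$.

### E. Completion of the proof

Put $u=|\mathcal X_0|+2s_x$ and $v=|\mathcal E_0|+2s_e$. Condition (4) says that $(u+1,v+1)$ is safe.

Let $\mathsf a$ have candidate vector $\mathbf0$, and let $\mathsf b$ have candidate vector $\mathbf z$. Assign doubt $1$ on $\mathcal X_0$ and $\mathcal E_0$, respectively, and doubt $0$ elsewhere. With $\mathbf e=\mathbf z-\mathbf F\mathbf x$, we have

$$d(\mathsf a,\mathbf x)=|\mathcal X_0|+2|\mathcal X\setminus\mathcal X_0|,\qquad d(\mathsf b,\mathbf F\mathbf x)=|\mathcal E_0|+2|\mathcal E\setminus\mathcal E_0|.$$

So (9), with $(\alpha,\beta)=(u+1,v+1)$, is equivalent to admissibility.

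By Theorem 1, the active columns of $[\mathbf F\ \mathbf I]$ for an admissible pair are linearly independent, and there is at most one admissible solution even over $\mathbb C$. If it exists, it solves a full-column-rank linear system over $K$. Its entries therefore lie in $K$, and the decoder finds it.

Now suppose that (4) fails. Theorem 1 gives $\mathbf x^*\ne\mathbf0$ with $\|\mathbf x^*\|_0\le u$ and $\|\mathbf F\mathbf x^*\|_0\le v$. Choose $\mathcal X_0$ and $\mathcal E_0$ to cover as much as possible of the two supports. Splitting the remaining entries in halves gives admissible pairs with $\mathbf x-\mathbf x'=\mathbf x^*$ and $\mathbf e'-\mathbf e=\mathbf F\mathbf x^*$. These pairs are distinct and produce the same measurement. ∎

## Appendix D: Proof of Theorem 3

### A. Rounding into an unknown subspace

We use the following result [21, Prop. 1.39]. Given $\mathbf a\in\mathbb Q^n$ and a rational $\delta\in(0,1)$, one can find in polynomial time $q\in\mathbb Z$ and $\mathbf v\in\mathbb Z^n$ with

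$$1\le q\le2^{n(n+1)/4}\delta^{-n},\qquad\|q\mathbf a-\mathbf v\|_\infty\le\delta .$$

**Lemma 7.** Let $J\geq1$ be an integer and put $Q=2^{n^2}(3J)^n$. Let $V\subseteq\mathbb R^n$ be an unknown subspace defined by equations $\mathbf b^T\mathbf v=0$ with $\mathbf b\in\mathbb Z^n$ and $\|\mathbf b\|_1\le J$. Given $J$, $\varepsilon$, and $\mathbf g\in\mathbb Q^n$ within $\ell_\infty$-distance $\varepsilon$ of $V$, one can compute in polynomial time a rational $\mathbf g'\in V$ with

$$\|\mathbf g'-\mathbf g\|_\infty\le3JQ\varepsilon .$$

*Proof:* Start with $\mathbf r=\mathbf g$. We maintain $\mathbf g-\mathbf r\in V$, which implies $|\mathbf b^T\mathbf r|\le J\varepsilon$ for every defining vector $\mathbf b$.

While $\lambda=\|\mathbf r\|_\infty$ exceeds $3JQ\varepsilon$, apply the cited result to $\mathbf r/\lambda$ with $\delta=1/(3J)$. Then $q\le Q$, and

$$|\mathbf b^T\mathbf v|\le J\delta+qJ\varepsilon/\lambda<\tfrac23 .$$

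Since $\mathbf b^T\mathbf v$ is an integer, it vanishes. Thus $\mathbf v\in V$, and we replace $\mathbf r$ by $\mathbf r-(\lambda/q)\mathbf v$.

Where $r_i=0$, we have $v_i=0$. Where $r_i=\pm\lambda$, we have $v_i=\pm q$. The support of $\mathbf r$ therefore shrinks, and there are at most $n$ iterations. Each iteration multiplies a common denominator by $q$ and does not increase $\|\mathbf r\|_\infty$, so all numbers have polynomial length. We return $\mathbf g'=\mathbf g-\mathbf r$. ∎

### B. Passing from complex to rational subspaces

Let $\mathbf D$ consist of the $s=n_x+n_e$ active columns of $[\mathbf F\ \mathbf I]$. They are linearly independent by (4). Let $W\subseteq\mathbb C^M$ be their span, so that $\mathbf z=\mathbf F\mathbf x+\mathbf e\in W$.

A vector $\mathbf c$ lies in $W$ exactly when all minors of order $s+1$ of $[\mathbf D\ \mathbf c]$ vanish. If $s=M$, there are no such minors. Each minor gives an equation

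$$\sum_tw_tc_t=0\tag{11}$$

with at most $s+1\le M$ terms. Every coefficient $w_t$ is a signed sum of at most $s!$ powers of $\xi$.

For each equation (11) and each $0\le j<m$, consider the following linear form in $\mathbf g\in\mathbb R^{M\times m}$:

$$\sum_t\sum_{l=0}^{m-1}\operatorname{Tr}_{K/\mathbb Q}\big(\xi^{j+l}w_t\big)\,g_{t,l}.\tag{12}$$

Its coefficients are integers whose absolute values sum to at most $J=m^2M!$. Let $V$ be the common kernel of all these forms.

Define $\Lambda:\mathbb C^M\to\mathbb R^{M\times m}$ by $[\Lambda\mathbf c]_{t,l}=\frac2m\operatorname{Re}(c_t\xi^{-l})$. Summing geometric series gives

$$\sum_{l=0}^{m-1}[\Lambda\mathbf c]_{t,l}\,\xi^{al}=\begin{cases}c_t,&a\equiv1\pmod m,\\ c_t^*,&a\equiv-1\pmod m,\\0,&\text{otherwise,}\end{cases}\tag{13}$$

where $c_t^*$ is the complex conjugate. We need two consequences.

1. *The vector $\Lambda\mathbf z$ lies in $V$.* Expand the trace in (12) over the automorphisms $\xi\mapsto\xi^a$. By (13), the value at $\Lambda\mathbf z$ is $2\operatorname{Re}(\xi^j\sum_tw_tz_t)=0$.
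2. *If $\mathbf g'\in V$ is rational, then $z'_t=\sum_lg'_{t,l}\xi^l$ defines a vector $\mathbf z'\in W\cap K^M$.* Indeed, (12) gives $\operatorname{Tr}_{K/\mathbb Q}(\xi^j\sum_tw_tz'_t)=0$ for all $j$. The trace form is nondegenerate, so $\mathbf z'$ satisfies (11).

### C. The algorithm and its error

Since $m\ge4$, we have $\|\Lambda\mathbf y-\Lambda\mathbf z\|_\infty\le\varepsilon/2$. Compute a rational $\mathbf g$ within $\varepsilon/2$ of $\Lambda\mathbf y$. Apply Lemma 7 with $n=Mm$ and $J=m^2M!$, and form $\mathbf z'$ from its output. None of this uses the supports. By (13),

$$\mathbf z'\in W\cap K^M,\qquad\|\mathbf z'-\mathbf z\|_\infty\le m(3JQ+1)\varepsilon .$$

The vector $\mathbf z'$ has a representation $\mathbf F\hat{\mathbf x}+\hat{\mathbf e}$ with supports inside $\mathcal X$ and $\mathcal E$. This representation is admissible, so the algorithm of Theorem 2 finds it.

To bound the error, choose a nonzero $s\times s$ minor $\Delta$ of $\mathbf D$. It is an algebraic integer whose conjugates have modulus at most $M!$. Its norm is a nonzero integer, so $|\Delta|\ge(M!)^{-m}$. Cramer's rule now gives

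$$\max\{\|\hat{\mathbf x}-\mathbf x\|_\infty,\ \|\hat{\mathbf e}-\mathbf e\|_\infty\}\le(M!)^{m+1}\,m(3JQ+1)\,\varepsilon .$$

Finally, $m\le4M$, $n\le4M^2$, and $\log J=O(M\log M)$. The factor multiplying $\varepsilon$ is therefore $2^{O(M^4)}$. ∎
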